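\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hk}{\mathfrak p}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Jcal}{\mathcal J}
\newcommand{\Wcal}{\mathcal W}

\begin{document}

\title[Large deviations in norm for Brownian intersections]{Large deviations in norm for mutual and self-intersections of Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study products of the occupation densities of independent Brownian motions in $\R^d$, $d\in\{2,3\}$. These include the intersection measure and, in the plane, the renormalised self-intersection fields of every order. We prove joint large-deviation bounds for these fields as time diverges, for motions that stay in an arbitrary domain, which need be neither bounded nor smooth. The bounds hold in global Besov norms, for exactly those exponents for which the fields belong to the space. They form a large-deviation principle in the usual sense if and only if the Dirichlet Laplacian has discrete spectrum. In the local norm topologies a full principle holds on every domain. This extends theorems of K\"onig and Mukherjee, Mori, and Park, which treat mutual intersections in weak topologies.

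As an application we find the logarithmic upper tail of the renormalised $m$-fold self-intersection local time of planar Brownian motion for every $m\ge2$, and the shape of the occupation measure conditioned on a large value. The tail for $m=2$ is due to Bass and Chen.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Brownian intersection fields.}
Let $W^{(1)},\dots,W^{(p)}$, $p\ge1$, be independent standard Brownian motions in $\R^d$, $d\in\{2,3\}$. Their occupation measures $\ell^{(i)}_t=\int_0^t\delta_{W^{(i)}_s}\,\d s$ are singular. Nevertheless, some of the formal products
\begin{equation}\label{formal}
\ell^n_b(y)=\prod_{i=1}^p\Big(\int_0^{b_i}\delta_y(W^{(i)}_s)\,\d s\Big)^{n_i},\qquad b\in(0,\infty)^p,\quad n\in\N_0^p\setminus\{0\},
\end{equation}
can be given a meaning. For $n=(1,\dots,1)$ one obtains the \emph{intersection measure}, see \cite{GHR84,LG92,Ch10}. If some $n_i$ exceeds one, a renormalisation is needed. In the plane it was found by Varadhan \cite{Va69} for double points, and by Dynkin and Rosen for all orders, see \cite{Dy88,Ro96,LG92}. We write $|n|=\sum_in_i$ and call $n$ \emph{admissible} if
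$$
d=2,\qquad\mbox{or}\qquad d=3,\ n\in\{0,1\}^p\mbox{ and }|n|\le2 .
$$
These are the cases in which the product is available. In $\R^3$ three paths do not meet, and the centred self-intersection local time diverges \cite{Yo85}.

We use the following form of the construction. Let $\hk_u$ be the heat kernel and $G=\int_0^\infty\e^{-u}\hk_u\,\d u$. An \emph{$m$-mollifier of range $\eps$} is a smooth probability density $\rho$ on $(\R^d)^m$ supported in $\{\max_j|h_j|\le\eps\}$. For $J\subset\{2,\dots,m\}$ let $\rho_J$ be the function of $(h_j)_{j\notin J}$ given by $\int\rho(h)\prod_{j\in J}G(h_j)\,\d h_j$. For a path $W$ put
\begin{equation}\label{Tdef}
T^\rho_t[W](y)=m!\sum_{J\subset\{2,\dots,m\}}(-1)^{|J|}\int_{0<s_1<\dots<s_{m-|J|}<t}\rho_J\big(W_{s_1}-y,\,W_{s_2}-W_{s_1},\,W_{s_3}-W_{s_2},\dots\big)\,\d s .
\end{equation}
If $\rho=(\rho_i)$ is a tuple of $n_i$-mollifiers of range $\eps$, we set
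$$
\ell^{n,\rho}_b=\prod_{i\colon n_i\ge1}T^{\rho_i}_{b_i}[W^{(i)}]\in C_c^\infty(\R^d).
$$

For $s\in\R$ and $q\in[1,\infty]$, let $X^{s,q}$ be the closure of $C_c^\infty(\R^d)$ in the Besov space $B^{-s}_{q,1}(\R^d)$, with norm $\|\cdot\|_{s,q}$. It embeds into the Sobolev space $W^{-s,q}$ if $1<q<\infty$, and into the H\"older--Besov space $C^{-s}$ if $q=\infty$. The critical exponent is
$$
s(n,q)=|n|(d-2)\big(1-\tfrac1q\big).
$$

\begin{prop}[Existence and regularity]\label{prop-exist}
Let $n$ be admissible and $b\in(0,\infty)^p$.
\begin{enumerate}
\item[(i)] There is a random distribution $\ell^n_b$, supported in $\bigcap_{i\colon n_i\ge1}W^{(i)}_{[0,b_i]}$, such that $\ell^{n,\rho}_b\to\ell^n_b$ in probability in $X^{s,q}$ as the range of $\rho$ tends to zero, whenever $s>s(n,q)$.
\item[(ii)] If $s\le s(n,q)$, then almost surely either $\ell^n_b=0$ or $\ell^n_b\notin X^{s,q}$.
\end{enumerate}
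\end{prop}

Fix an even smooth probability density $\varphi$ supported in $\{|y|\le\frac12\}$, and put $\varphi_\eps=\eps^{-d}\varphi(\cdot/\eps)$. If $n\in\{0,1\}^p$, there are no counterterms, and $\ell^n_b$ is the limit of the products of the functions $\varphi_\eps\star\ell^{(i)}_{b_i}$. So it is the intersection measure of \cite{KM13}. If $d=2$, $p=1$ and $\rho(h)=\prod_{j=1}^m\varphi_\eps(h_j)$, we find
\begin{equation}\label{gammadef}
\gamma_m(t):=\frac1{m!}\langle\ell^m_t,1\rangle=\lim_{\eps\downarrow0}\sum_{l=1}^m\binom{m-1}{l-1}(-u_\eps)^{m-l}\int_{0<s_1<\dots<s_l<t}\prod_{j=2}^l\varphi_\eps(W_{s_j}-W_{s_{j-1}})\,\d s,
\end{equation}
where $u_\eps=\int\varphi_\eps G$. This is the usual renormalised $m$-fold self-intersection local time \cite{Ro96}.

\subsection{Earlier asymptotic results.}
The upper tail of the total mass of the intersection measure was found by K\"onig and M\"orters \cite{KM02} for motions stopped on leaving a domain, and by Chen \cite{Ch04} at fixed times. Bass and Chen \cite{BC04} found the tails of $\gamma_2(1)$. We know of no earlier determination of the upper tail of $\gamma_m(1)$ for $m\ge3$.

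Our starting point is the theorem of K\"onig and Mukherjee \cite[Theorem~1.1]{KM13}. It is a large-deviation principle (LDP) in the weak topology for the intersection measure and the occupation measures of motions confined to a bounded set with smooth boundary. Mori extended it to other Markov processes \cite{Mo20} and to unbounded domains with smooth boundary \cite{Mo23}. On unbounded domains he obtains a weak LDP, with the vague topology for the intersection measure. He also proves an upper bound for closed sets of sub-probability measures, and points out that the corresponding lower bound can fail.

On the whole space, Mukherjee \cite{Mu17} and Park \cite{Pa26} prove full LDPs modulo translations, in versions of the compactification of Mukherjee and Varadhan \cite{MV16}. Park also shows that the occupation measures, conditioned on large mutual intersections, converge to an optimiser of the Gagliardo--Nirenberg inequality. He treats self-intersections in $d=1$. His exponential approximation holds for each fixed bounded test function, and he remarks that it does not immediately give an LDP in a stronger topology.

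\subsection{Main results: Large deviations.}
Let $B\subset\R^d$ be any non-empty connected open set, and let the motions have any joint starting distribution on $B^p$. Fix $b\in(0,\infty)^p$. With $\tau_i$ the exit time of $W^{(i)}$ from $B$, put
$$
\P^{(tb)}(\cdot)=\P\big(\,\cdot\,\cap\{tb_i<\tau_i\mbox{ for all }i\}\big).
$$
Fix a finite non-empty set $\mathcal T$ of triples $(n,s,q)$ such that
\begin{equation}\label{triples}
n\mbox{ is admissible},\qquad 1\le q\le\infty,\qquad s>s(n,q),\qquad |n|q>1 .
\end{equation}
The last condition only excludes $q=1$ for a single occupation measure. We consider the random element
$$
Y_t=\big(t^{-|n|}\ell^n_{tb}\big)_{(n,s,q)\in\mathcal T}\qquad\mbox{of}\qquad X=\prod_{(n,s,q)\in\mathcal T}X^{s,q},
$$
where $X$ carries the maximum norm $\|\cdot\|$. Let $S=\{\psi\in H^1_0(B)\colon\|\psi\|_2=1\}$. For $\psi=(\psi_1,\dots,\psi_p)$ put
$$
\Ecal(\psi)=\frac12\sum_{i=1}^pb_i\|\nabla\psi_i\|_2^2,\qquad F(\psi)=\Big(\prod_{i=1}^p(b_i\psi_i^2)^{n_i}\Big)_{(n,s,q)\in\mathcal T}.
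$$
The rate function is
\begin{equation}\label{Idef}
I(y)=\inf\{\Ecal(\psi)\colon\psi\in S^p,\ F(\psi)=y\},\qquad y\in X,
\end{equation}
with $\inf\emptyset=\infty$. By $A^\delta$ we denote the open $\delta$-neighbourhood of $A\subset X$.

\begin{theorem}[Large deviations in norm]\label{thm-main}
\leavevmode
\begin{enumerate}
\item[(i)] For every open set $O\subset X$ and every Borel set $A\subset X$,
\begin{align}
\liminf_{t\to\infty}\frac1t\log\P^{(tb)}(Y_t\in O)&\ge-\inf_OI,\label{lower}\\
\limsup_{t\to\infty}\frac1t\log\P^{(tb)}(Y_t\in A)&\le-\lim_{\delta\downarrow0}\,\inf_{A^\delta}I.\label{upper}
\end{align}
\item[(ii)] Suppose that the embedding $H_0^1(B)\subset L^2(B)$ is compact, as it is for bounded $B$. Then $I$ has compact level sets, and $Y_t$ satisfies the LDP in $X$ under $\P^{(tb)}$ with speed $t$ and rate function $I$.
\item[(iii)] Suppose that the embedding is not compact. Then there is a closed set $A\subset X$ with $\inf_AI=\infty$ for which the left-hand side of \eqref{upper} is finite.
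\end{enumerate}
\end{theorem}

Thus the same rate function governs every domain, and no compactification is needed. The form \eqref{upper} of the upper bound is that of Freidlin and Wentzell \cite{FW98}. By (iii), the neighbourhoods in it cannot be omitted. By Proposition~\ref{prop-exist}(ii), the range $s>s(n,q)$ cannot be enlarged; the fields are non-zero with positive probability for large $t$, by \eqref{lower}. In the plane the theorem holds in $C^{-s}$ for every $s>0$. For two motions in $\R^3$ it holds, for example, in $C^{-s}$ for $s>2$ and in $W^{-s,2}$ for $s>1$.

To recover the theorem of K\"onig and Mukherjee, as restated in \cite{Mo23}, take $n=(1,\dots,1)$ with $q=1$, and the unit vectors $n$ with $q=2$. For positive measures, convergence in $X^{s,1}$ implies vague convergence and convergence of the total mass, hence weak convergence. For probability measures, vague convergence suffices. So (ii) and the contraction principle give their theorem. In particular it holds on every domain whose Dirichlet Laplacian has discrete spectrum.

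If one does not look at infinity, the usual LDP holds on every domain. Let $X_{\rm loc}$ be the space of tuples $y$ of distributions with $\chi y\in X$ for all $\chi\in C_c^\infty(\R^d)$, with the seminorms $y\mapsto\|\chi y\|$. Let $\lambda_\infty\in[0,\infty]$ be the bottom of the essential spectrum of $-\frac12\Delta$ in $B$ with zero boundary condition. We use the convention $\infty\cdot0=0$.

\begin{cor}[Full LDP on every domain]\label{cor-loc}
Under $\P^{(tb)}$, $Y_t$ satisfies the LDP in $X_{\rm loc}$ with speed $t$ and rate function
$$
\overline I(y)=\inf\Big\{\Ecal(\psi)+\lambda_\infty\sum_{i=1}^pb_i\big(1-\|\psi_i\|_2^2\big)\colon\psi_i\in H_0^1(B),\ \|\psi_i\|_2\le1,\ F(\psi)=y\Big\}.
$$
The level sets of $\overline I$ are compact.
\end{cor}

The term containing $\lambda_\infty$ is the price of the mass that escapes to infinity. It closes the gap between the two bounds in \cite{Mo23}.

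Our second main result concerns one planar motion $W$ started at the origin. For $m\ge2$, let $\kappa_m$ be the best constant in the Gagliardo--Nirenberg inequality
$$
\|\psi\|_{2m}\le\kappa_m\|\nabla\psi\|_2^{1-1/m}\|\psi\|_2^{1/m},\qquad\psi\in H^1(\R^2).
$$
Up to translations, there is a unique non-negative optimiser $\psi_*$ with $\|\psi_*\|_2=\|\psi_*\|_{2m}=1$, see \cite{We83,Kw89}.

\begin{theorem}[Large self-intersections of any order]\label{thm-tail}
For every $m\ge2$,
\begin{equation}\label{tail}
\lim_{a\to\infty}a^{-\frac1{m-1}}\log\P\big(\gamma_m(1)>a\big)=-\frac12\,(m!)^{\frac1{m-1}}\,\kappa_m^{-\frac{2m}{m-1}},
\end{equation}
and $a^{-1/(m-1)}\log\P(\gamma_m(1)<-a)\to-\infty$.

Furthermore, let $t=(m!\,a)^{1/(m-1)}$, and let $\mu_a$ be the occupation measure of $(\sqrt t\,W_u)_{u\in[0,1]}$. Then, for all $s>0$, $q>1$ and $\delta>0$,
$$
\lim_{a\to\infty}\P\Big(\inf_{z\in\R^2}\|\mu_a-\psi_*^2(\cdot-z)\|_{s,q}>\delta\ \Big|\ \gamma_m(1)>a\Big)=0 .
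$$
\end{theorem}

For $m=2$, \eqref{tail} is the result of Bass and Chen. Theorem~\ref{thm-main}, Proposition~\ref{prop-exist} and Corollary~\ref{cor-loc} are proved in Sections~\ref{sec-LDP} and \ref{sec-approx}, and Theorem~\ref{thm-tail} in Section~\ref{sec-tail}. We do not treat motions stopped at their exit times, which are the subject of the second theorem of \cite{KM13}.

\subsection{Heuristic explanation of the main results.}
This subsection is not used in the proofs. By Donsker--Varadhan theory, $\frac1t\ell^{(i)}_{tb_i}$ resembles $b_i\psi_i^2$ at the exponential cost $\frac12tb_i\|\nabla\psi_i\|_2^2$. Substituting this in \eqref{formal} gives \eqref{Idef}. The counterterms in \eqref{Tdef} diverge as the range tends to zero. However, each of them lacks at least one time integral, so for a fixed range they vanish on the scale $t^{|n|}$. This is why the renormalisation leaves no trace in $I$.

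The reason why no compactness is needed is the following. A smoothed probability measure can exceed a given height only in a bounded number of unit cubes. By time $t$, only polynomially many positions of these cubes are within reach. So, in the supremum norm, there are only polynomially many essentially different outcomes, and a union bound costs nothing on the exponential scale.

\section{Proof of Theorem \ref{thm-main}: Large deviations for diverging time}\label{sec-LDP}

In Section~\ref{sec-smooth} we prove an upper bound for one smoothed occupation measure on an arbitrary domain. Section~\ref{sec-cont} contains the continuity properties of the products. In Section~\ref{sec-completion} we prove Theorem~\ref{thm-main}, subject to an exponential approximation whose proof is given in Section~\ref{sec-approx}. Section~\ref{sec-loc} treats the local topologies and the optimality of the exponents.

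We use the following standard properties of Besov spaces, see \cite{Me92,Tr06}.
\begin{enumerate}
\item[(B1)] $L^v\subset X^{s,q}$ continuously if $1\le v\le q$, $v<\infty$ and $s>d(\frac1v-\frac1q)$. Moreover, $X^{s,q}\subset L^q$ if $s\le0$.
\item[(B2)] Multiplication by $\chi\in C_c^\infty$ is bounded on $X^{s,q}$, and $u\mapsto\langle u,1\rangle$ is bounded on $X^{s,1}$.
\item[(B3)] If $s>0$, then $\|\varphi_\eps\star u\|_q\le C\eps^{-s}\|u\|_{s,q}$ for $\eps\le1$.
\end{enumerate}

\subsection{Literature remarks on the proof.}
The overall plan is that of \cite{KM13}: smooth the occupation measures, apply Donsker--Varadhan theory, and remove the smoothing by means of high moments. The moment bounds are obtained in \cite{KM13} by eigenfunction expansions, in \cite{Mo23} by the Chapman--Kolmogorov equation, and in \cite{Pa26} by heat kernel estimates. All three concern mutual intersections and a fixed test function.

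Moment formulas in terms of Green's functions, and the cancellation between a counterterm and an immediate return to the same point, go back to Le Gall, Dynkin and Rosen \cite{LG92,Dy88,Ro96}. We need these cancellations with the sharp growth $k^{|n|k}$ of the $k$-th moment and at fixed times. We obtain them from a Laplace transform with complex parameters. The resulting bound is uniform in the test function, and this allows us to pass to global norms.

Lemma~\ref{lem-DV} replaces both the periodisation used in \cite{Ch10} and the compactification of \cite{MV16}. Covering the state space by subexponentially many sets, on each of which one linearises, is a familiar idea in nonlinear large deviations, see \cite{CD16,CoD20}.

\subsection{An upper bound for smoothed occupation measures.}\label{sec-smooth}
In this subsection there is only one motion, with occupation measure $\ell_t$ and exit time $\tau$. Fix $\eps\in(0,1]$ and $L>0$, and define
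\begin{equation}\label{Jdef}
\Jcal(g)=\inf_{\psi\in S}\Big\{\frac12\|\nabla\psi\|_2^2+L\|g-\varphi_\eps\star\psi^2\|_\infty\Big\},\qquad g\in C_0(\R^d).
\end{equation}

\begin{lemma}[Upper bound without compactness]\label{lem-DV}
With $g_t=\frac1t\varphi_\eps\star\ell_t$,
$$
\limsup_{t\to\infty}\frac1t\log\sup_{x\in B}\E_x\big[\e^{t\Jcal(g_t)};\,t<\tau\big]\le0 .
$$
\end{lemma}

\begin{proof}
The function $\Jcal$ is finite and $L$-Lipschitz. It is also convex. Indeed, if $\psi,\psi'\in S$ and $\vartheta\in[0,1]$, then $(\vartheta\psi^2+(1-\vartheta)\psi'^2)^{1/2}$ lies in $S$, and its Dirichlet energy is at most the corresponding convex combination \cite[Theorem~7.8]{LL01}. Since $0\le g_t\le\|\varphi_\eps\|_\infty$, the variable $\Jcal(g_t)$ is bounded by a constant. The path leaves the ball of radius $t^2$ about $x$ before time $t$ with probability at most $C\e^{-ct^3}$. We may therefore restrict the expectation to paths that stay in this ball.

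Fix $\zeta>0$. The function $g_t$ is a probability density with Lipschitz constant at most $\|\nabla\varphi_\eps\|_\infty$. Divide $\R^d$ into congruent cubes so small that any such function oscillates by at most $\zeta/2$ on each cube. The \emph{type} of $g_t$ is the family of the integers $\lfloor g_t(z)/\zeta\rfloor$, where $z$ runs through the centres of the cubes. Two functions of the same type differ by at most $2\zeta$ in supremum norm. On a cube with a non-zero entry we have $g_t\ge\zeta/2$. Hence the number of non-zero entries is bounded in terms of $\eps$ and $\zeta$, and so is their size. They occur within distance $t^2+1$ of $x$. So there are at most $t^{C(\eps,\zeta)}$ types, for $t\ge2$.

Fix a type and a possible value $g$ of $g_t$ of that type. By the Hahn--Banach theorem, $\Jcal$ has a subgradient at $g$. This is a signed measure $\sigma$ of total variation at most $L$ such that $\Jcal(g')\ge\Jcal(g)+\langle\sigma,g'-g\rangle$ for all $g'\in C_0(\R^d)$. Put
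$$
V(y)=\Jcal(g)+\langle\sigma,\varphi_\eps(\cdot-y)-g\rangle .
$$
Then $V$ is continuous, $\|V\|_\infty$ is bounded in terms of $\eps$, $L$ and $B$, and $\langle\mu,V\rangle=\Jcal(g)+\langle\sigma,\varphi_\eps\star\mu-g\rangle$ for every probability measure $\mu$. This has two consequences. First, if $g_t$ has the chosen type, then
$$
t\Jcal(g_t)\le\int_0^tV(W_u)\,\d u+4L\zeta t .
$$
Second, $\langle\psi^2,V\rangle\le\Jcal(\varphi_\eps\star\psi^2)\le\frac12\|\nabla\psi\|_2^2$ for all $\psi\in S$.

For every open set $B$, the Dirichlet form of the killed motion has domain $H^1_0(B)$, see \cite[Section~4.4]{FOT11}. By the second consequence, the killed Feynman--Kac semigroup with potential $V$ is therefore a contraction on $L^2(B)$. The Markov property at time $1$ and the Cauchy--Schwarz inequality give
$$
\E_x\Big[\e^{\int_0^tV(W_u)\,\d u};\,t<\tau,\ |W_t-x|\le t^2\Big]\le\e^{\|V\|_\infty}\|\hk_1\|_2\,\big|\{|y|\le t^2\}\big|^{1/2}\le Ct^d .
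$$
Summing over the types, we see that the $\limsup$ in the lemma is at most $4L\zeta$. Now let $\zeta\downarrow0$.
\end{proof}

\subsection{Continuity of the products.}\label{sec-cont}
For a tuple $g=(g_1,\dots,g_p)$ of functions put $\Phi(g)=(\prod_i(b_ig_i)^{n_i})_{(n,s,q)\in\mathcal T}$. With operations applied to each entry, $F(\psi)=\Phi(\psi^2)$.

\begin{lemma}\label{lem-cont}
\leavevmode
\begin{enumerate}
\item[(a)] On any set of tuples of uniformly bounded probability densities, $\Phi$ is uniformly continuous from the supremum norm to $X$.
\item[(b)] On any bounded subset of $H^1(\R^d)^p$, $F$ is uniformly continuous from the $L^2$-norm to $X$, and $\Phi(\varphi_\eps\star\psi^2)\to F(\psi)$ uniformly as $\eps\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a triple $(n,s,q)\in\mathcal T$. Put $N=|n|$ and $m^*=d/(d-2)\in\{3,\infty\}$. There is a finite $v\in[1,q]$ with
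\begin{equation}\label{vchoice}
1<Nv<m^*\qquad\mbox{and}\qquad s>d\big(\tfrac1v-\tfrac1q\big).
\end{equation}
Indeed, if $Nq<m^*$, take $v=q$. Otherwise let $v$ increase to $m^*/N$, and note that $d/v\to N(d-2)$ and $s>s(n,q)\ge N(d-2)-d/q$.

By H\"older's inequality and (B1), the corresponding entry of $\Phi$ is Lipschitz on bounded subsets of $(L^{Nv})^p$. Interpolation between $L^1$ and $L^\infty$ now gives (a).

In (b), the Sobolev inequality bounds $\psi_i^2$ and $\varphi_\eps\star\psi_i^2$ in $L^1\cap L^m$ for some $m>Nv$. By interpolation it suffices to estimate the differences in $L^1$. This is done by $\|\psi_i^2-\psi_i'^2\|_1\le\|\psi_i+\psi_i'\|_2\|\psi_i-\psi_i'\|_2$ and $\|\varphi_\eps\star\psi_i^2-\psi_i^2\|_1\le2\eps\|\psi_i\|_2\|\nabla\psi_i\|_2$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm-main}.}\label{sec-completion}
The following estimate is the main technical result of the paper. It concerns motions that are not killed. We write $\P_x$ if they start at $x\in(\R^d)^p$.

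\begin{prop}[Exponential approximation in norm]\label{prop-approx}
Let $n$ be admissible and $s>s(n,q)$. For all $\delta,L>0$ there is $\eps>0$ such that
$$
\P_x\Big(\big\|\ell^{n,\rho}_b-\ell^{n,\rho'}_b\big\|_{s,q}>\delta T^{|n|}\Big)\le\e^{-LT}
$$
for all $T\ge1$, $b\in(0,T]^p$ and $x\in(\R^d)^p$, and all tuples $\rho,\rho'$ of mollifiers of range $\eps$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop-exist}(i)]
For fixed $b$, Proposition~\ref{prop-approx} says that $\ell^{n,\rho}_b$ is Cauchy in probability in $X^{s,q}$, uniformly in $x$. The limit does not depend on $(s,q)$, since all these spaces embed into the space of distributions. If $\rho$ has range $\eps$, then $T^\rho_t[W]$ vanishes at distance more than $\eps$ from $W_{[0,t]}$. This gives the statement on the support.
\end{proof}

Passing to the limit, we may replace $\ell^{n,\rho'}_b$ by $\ell^n_b$ in Proposition~\ref{prop-approx}. We now choose
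$$
\rho_i(h)=\prod_{j=1}^{n_i}\varphi_\eps(h_1+\dots+h_j),
$$
which has range $\eps$. For this choice, the term $J=\emptyset$ in \eqref{Tdef} equals $(\varphi_\eps\star\ell^{(i)}_t)^{n_i}$. Every other term has at most $n_i-1$ time integrals, so its norm in $L^1\cap L^\infty$ is at most $C_\eps t^{n_i-1}$ for $t\ge1$. Put
$$
g^{(i)}_t=\frac1{tb_i}\varphi_\eps\star\ell^{(i)}_{tb_i},\qquad Y_{\eps,t}=\Phi\big(g^{(1)}_t,\dots,g^{(p)}_t\big).
$$
By (B1), $t^{-|n|}\ell^{n,\rho}_{tb}$ differs from the corresponding entry of $Y_{\eps,t}$ by at most $C_\eps/t$ in $X^{s,q}$. Hence
\begin{equation}\label{expapprox}
\lim_{\eps\downarrow0}\limsup_{t\to\infty}\frac1t\log\P\big(\|Y_t-Y_{\eps,t}\|>\delta\big)=-\infty\qquad\mbox{for every }\delta>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-main}]
\textbf{The lower bound.} Let $\psi\in S^p$ satisfy $F(\psi)\in O$. We must bound the left-hand side of \eqref{lower} from below by $-\Ecal(\psi)$. By density and Lemma~\ref{lem-cont}(b), we may assume that $\psi_i\in C_c^\infty(B)$. Choose $\delta>0$ such that $O$ contains the ball of radius $3\delta$ about $F(\psi)$. Then choose $\eps$ so small that $\|\Phi(\varphi_\eps\star\psi^2)-F(\psi)\|<\delta$ and that the $\limsup$ in \eqref{expapprox} is less than $-\Ecal(\psi)$.

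Fix $x\in B^p$. As $B$ is connected, it contains a bounded smooth domain $B'$ that contains all the $x_i$ and the supports of all the $\psi_i$. The classical Donsker--Varadhan lower bound \cite{DV75,Ga77} states that, for every weak neighbourhood $U$ of $\psi_i^2(y)\,\d y$,
$$
\liminf_{t\to\infty}\frac1t\log\P_x\Big(\tfrac1t\ell^{(i)}_t\in U,\ W^{(i)}_{[0,t]}\subset B'\Big)\ge-\frac12\|\nabla\psi_i\|_2^2 .
$$
The map $\mu\mapsto\varphi_\eps\star\mu$ is continuous from the probability measures on $\overline{B'}$ to $C_0(\R^d)$. By independence and Lemma~\ref{lem-cont}(a),
$$
\liminf_{t\to\infty}\frac1t\log\P_x^{(tb)}\big(\|Y_{\eps,t}-\Phi(\varphi_\eps\star\psi^2)\|<\delta\big)\ge-\Ecal(\psi).
$$
By Fatou's lemma this remains true after integration over $x$. Removing the event in \eqref{expapprox} gives \eqref{lower}.

\textbf{The upper bound.} Fix $\delta>0$ and $0<\alpha<\inf_{A^{3\delta}}I$. It suffices to bound the left-hand side of \eqref{upper} by $-\alpha$. Choose $\eps$ so small that the $\limsup$ in \eqref{expapprox} is less than $-\alpha$, and that $\|\Phi(\varphi_\eps\star\psi^2)-F(\psi)\|<\delta$ for all $\psi\in S^p$ with $\Ecal(\psi)\le\alpha$. By Lemma~\ref{lem-cont}(a), there is $\zeta>0$ such that $\|\Phi(g)-\Phi(g')\|<\delta$ whenever $g,g'$ are tuples of probability densities bounded by $\|\varphi_\eps\|_\infty$ with $\max_i\|g_i-g_i'\|_\infty\le\zeta$. Define $\Jcal$ by \eqref{Jdef} with $L=\alpha/(\zeta\min_ib_i)$.

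Suppose that $\sum_ib_i\Jcal(g^{(i)}_t)<\alpha$ and $\|Y_t-Y_{\eps,t}\|\le\delta$. Then there is $\psi\in S^p$ with $\Ecal(\psi)<\alpha$ and $\|g^{(i)}_t-\varphi_\eps\star\psi_i^2\|_\infty\le\zeta$ for all $i$. It follows that $\|Y_t-F(\psi)\|<3\delta$. Since $I(F(\psi))<\alpha$, we conclude that $Y_t\notin A$. Therefore
$$
\P^{(tb)}(Y_t\in A)\le\P\big(\|Y_t-Y_{\eps,t}\|>\delta\big)+\e^{-\alpha t}\prod_{i=1}^p\sup_{x\in B^p}\E_x\Big[\e^{tb_i\Jcal(g^{(i)}_t)};\,tb_i<\tau_i\Big].
$$
Lemma~\ref{lem-DV} completes the proof of (i).

\textbf{Proof of (ii).} If the embedding is compact, then $\{\psi\in S^p\colon\Ecal(\psi)\le\alpha\}$ is compact in $L^2$. On this set $\Ecal$ is lower semicontinuous, and $F$ is continuous by Lemma~\ref{lem-cont}(b). So the infimum in \eqref{Idef} is attained when finite, and $\{I\le\alpha\}$ is the image of this set under $F$, hence compact. It follows that $\lim_{\delta\downarrow0}\inf_{A^\delta}I=\inf_AI$ for closed $A$, see \cite[Lemma~4.1.6]{DZ98}.

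\textbf{Proof of (iii).} By Rellich's theorem, the failure of compactness gives a bounded sequence $(v_k)$ in $H^1_0(B)$ with $\int_{|y|>k}v_k^2\ge c>0$. Let $(\xi_z)_{z\in\Z^d}$ be the translates of a smooth function supported in $[-1,1]^d$, chosen such that $\sum_z\xi_z^2=1$. Then $\sum_z\|\nabla(\xi_zv_k)\|_2^2\le C$. So for some $z=z_k$ with $|z_k|\ge k-\sqrt d$, the function $\xi_zv_k$ is non-zero and its Rayleigh quotient is at most $C/c$. Normalising, we obtain $w_k\in S$, supported in $z_k+[-1,1]^d$, with $\Ecal(w_k,\dots,w_k)<C'$ for all $k$.

Fix a triple $(n,s,q)\in\mathcal T$, and write $y_n$ for the corresponding entry of $y\in X$. Let $\chi\in C_c^\infty$ be equal to one on $[-1,1]^d$, and put $\chi_k=\chi(\cdot-z_k)$. By H\"older's inequality, there is $c'>0$ such that, for every $k$, the open set
$$
O_k=\{y\in X\colon\langle y_n,\chi_k\rangle>c'\}
$$
contains $F(w_k,\dots,w_k)$. The functionals $\langle\cdot,\chi_k\rangle$ are uniformly bounded on $X^{s,q}$, and they tend to zero pointwise because $C_c^\infty$ is dense. Hence the family $(O_k)$ is locally finite.

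By \eqref{lower}, there are $t_k\ge k$ with $\P^{(t_kb)}(Y_{t_k}\in O_k)\ge2\e^{-C't_k}$. On this event, $\ell^n_{t_kb}$ is a non-zero distribution supported in a Lebesgue null set, so $I(Y_{t_k})=\infty$. The set $\{I<\infty\}=F(S^p)$ is analytic, hence universally measurable. By inner regularity there are compact sets $A_k\subset O_k\cap\{I=\infty\}$ with $\P^{(t_kb)}(Y_{t_k}\in A_k)\ge\e^{-C't_k}$. The set $A=\bigcup_kA_k$ is closed and has the required properties.
\end{proof}

\subsection{Local topologies and optimality of the exponents.}\label{sec-loc}

\begin{proof}[Proof of Corollary \ref{cor-loc}]
Write $\overline\Ecal(\psi)$ for the expression minimised in the definition of $\overline I$. It is defined on tuples with $\|\psi_i\|_2\le1$, and it equals $\Ecal$ on $S^p$. We need three facts.

First, if $\psi^k\to\psi$ weakly in $H^1_0(B)^p$, then $F(\psi^k)\to F(\psi)$ in $X_{\rm loc}$. Indeed, with $v$ as in \eqref{vchoice}, Rellich's theorem gives $(\psi_i^k)^2\to\psi_i^2$ in $L^{|n|v}_{\rm loc}$, and (B1) applies.

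Second, in the same situation $\overline\Ecal(\psi)\le\liminf_k\overline\Ecal(\psi^k)$. To see this, put $w_k=\psi^k_i-\psi_i$. Then
$$
\|\nabla\psi_i^k\|_2^2=\|\nabla\psi_i\|_2^2+\|\nabla w_k\|_2^2+o(1),\qquad\|\psi^k_i\|_2^2=\|\psi_i\|_2^2+\|w_k\|_2^2+o(1).
$$
For $\lambda<\lambda_\infty$, the spectral projection onto $(-\infty,\lambda]$ has finite rank, so $\frac12\|\nabla w_k\|_2^2\ge\lambda\|w_k\|_2^2-o(1)$. Thus
$$
\tfrac12\|\nabla\psi^k_i\|_2^2+\lambda_\infty(1-\|\psi_i^k\|_2^2)\ge\tfrac12\|\nabla\psi_i\|_2^2+\lambda(1-\|\psi_i\|_2^2)-o(1),
$$
and we let $\lambda\uparrow\lambda_\infty$.

Third, every $\psi$ with $\overline\Ecal(\psi)<\infty$ is the weak limit of a sequence $\psi^k\in S^p$ with $\Ecal(\psi^k)\to\overline\Ecal(\psi)$. This is trivial if $\lambda_\infty=\infty$. Otherwise, Weyl's criterion gives $w_k\in S$ tending weakly to zero with $\frac12\|\nabla w_k\|_2^2\to\lambda_\infty$. We then normalise $\psi_i+(1-\|\psi_i\|_2^2)^{1/2}w_k$.

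The first two facts show that $\overline I$ has compact level sets. The first and the third show that $\inf_{O\cap X}I\le\inf_O\overline I$ for open $O\subset X_{\rm loc}$, so \eqref{lower} gives the lower bound.

Finally, let $A\subset X_{\rm loc}$ be closed, and suppose that $\alpha=\lim_{\delta\downarrow0}\inf_{(A\cap X)^\delta}I$ is finite. There are $\psi^k\in S^p$ and $y_k\in A\cap X$ with $\Ecal(\psi^k)\to\alpha$ and $\|y_k-F(\psi^k)\|\to0$. Any weak limit point $\psi$ of $(\psi^k)$ satisfies $F(\psi)\in A$ and $\overline\Ecal(\psi)\le\alpha$. Hence $\inf_A\overline I\le\alpha$, and \eqref{upper} gives the upper bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-exist}(ii)]
The spaces $X^{s,q}$ increase with $s$, so we may take $s=s(n,q)$. If $s=0$, then $X^{s,q}\subset L^q$, and a function supported in a null set vanishes.

It remains to treat $d=3$ and $q>1$. Here $\ell=\ell^n_b$ is a positive measure. Let $S_\eps$ be the set of points within distance $\eps$ of each of the paths $W^{(i)}_{[0,b_i]}$ with $n_i=1$. The process $\e^{-u}G(W^{(i)}_u-y)$ is a supermartingale, and $G(z)\ge c/\eps$ for $|z|\le\eps\le1$. So the $i$-th path comes within distance $\eps$ of $y$ with probability at most $C\eps G(y-x_i)$. Since $G\in L^1\cap L^2$, this gives $\E|S_\eps|\le C\eps^{|n|}$. By Fatou's lemma, $\liminf_{j\to\infty}2^{j|n|}|S_{2^{-j}}|<\infty$ almost surely.

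If $\ell\in X^{s,q}$, then $\eps^s\|\varphi_\eps\star\ell\|_q\to0$, by (B3) and the density of $C_c^\infty$. By H\"older's inequality,
$$
\ell(\R^3)=\|\varphi_\eps\star\ell\|_1\le\big(\eps^{-|n|}|S_\eps|\big)^{1-1/q}\,\eps^s\|\varphi_\eps\star\ell\|_q .
$$
The right-hand side tends to zero along a subsequence, so $\ell=0$.
\end{proof}

\section{Proof of Proposition \ref{prop-approx}: exponential approximation}\label{sec-approx}

Fix an admissible $n$ and put $N=|n|$. We discard the motions with $n_i=0$, so that $n_i\ge1$ for all $i$. Let $r,r'\in(1,\infty)$ be conjugate exponents with $d/r'>N(d-2)$. Such exponents exist because $N(d-2)<d$. We measure test functions by
$$
\|f\|_{[r]}=\sup_{x\in\R^d}\Big(\int|f(y)|^r\e^{-|x-y|}\,\d y\Big)^{1/r}.
$$

\begin{prop}[Moment bounds]\label{prop-mom}
There are $C,\eta>0$, depending only on $d$, $n$ and $r$, with the following property. For all $k\in\N$, $b\in(0,\infty)^p$, $x\in(\R^d)^p$, all bounded measurable $f$, and all tuples $\rho,\rho'$ of mollifiers of range $\eps\le1$,
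\begin{align}
\big|\E_x\big[\langle\ell^{n,\rho}_b,f\rangle^k\big]\big|&\le\e^{b_1+\dots+b_p}\big(Ck^N\|f\|_{[r]}\big)^k,\label{mom1}\\
\big|\E_x\big[\langle\ell^{n,\rho}_b-\ell^{n,\rho'}_b,f\rangle^k\big]\big|&\le\e^{b_1+\dots+b_p}\big(Ck^N\eps^\eta\|f\|_{[r]}\big)^k.\label{mom2}
\end{align}
\end{prop}

In Section~\ref{sec-formula} we write the Laplace transform of these moments as a sum of integrals over graphs. Section~\ref{sec-kernels} contains estimates for the kernels and for a single graph. In Section~\ref{sec-cancel} we extract one small factor from each of the $k$ vertices, which proves Proposition~\ref{prop-mom}. In Section~\ref{sec-norms} we pass from moments to norms.

\subsection{Moment formula.}\label{sec-formula}
Let $M(b)$ be the expectation in \eqref{mom1} or in \eqref{mom2}. Correspondingly, let $\pi$ be the measure with density $\bigotimes_i\rho_i$, or the signed measure with density $\bigotimes_i\rho_i-\bigotimes_i\rho_i'$. It is a measure on vectors $h=(h_{i,m})_{i\le p,\,m\le n_i}\in(\R^d)^N$. For $\lambda\in\mathbb C$ with $\operatorname{Re}\lambda=1$, put $G_\lambda=\int_0^\infty\e^{-\lambda u}\hk_u\,\d u$. Note that $|G_\lambda|\le G$.

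A \emph{word} is a tuple $w=(w_1,\dots,w_p)$, where $w_i$ is a sequence in which each \emph{letter} $l\in\{1,\dots,k\}$ occurs exactly $n_i$ times. The $m$-th occurrence of $l$ in $w_i$ is called the \emph{slot} $(l,i,m)$. A slot is \emph{repeated} if it directly follows a slot of the same letter. Every other slot is the head $e^+$ of an \emph{edge} $e$. The tail $e^-$ of this edge is the preceding slot in $w_i$ or, if there is none, the \emph{root} of $w_i$. We record three properties.
\begin{itemize}
\item The two ends of an edge never belong to the same letter.
\item Each letter meets at most $2N$ edges.
\item Each $w_i$ contains at least $k$ edges, and there are at most $Nk$ edges in all.
\end{itemize}

Given kernels $g=(g_e)$ indexed by the edges, and displacements $v=(v_\alpha)$ indexed by the slots, define
$$
\Gamma_w(g;v)=\int_{(\R^d)^k}\prod_{l=1}^kf(y_l)\prod_eg_e(z_{e^+}-z_{e^-})\,\d y .
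$$
Here a slot $\alpha$ of the letter $l$ is placed at $z_\alpha=y_l+v_\alpha$, and the root of $w_i$ is placed at $x_i$.

Fix $\lambda=(\lambda_1,\dots,\lambda_p)$ with $\operatorname{Re}\lambda_i=1$. Let $g^\lambda_e=G_{\lambda_i}$ for the edges $e$ of $w_i$. For a slot $\alpha=(l,i,m)$ and a vector $h$, write $\lambda_\alpha=\lambda_i$ and $h_\alpha=h_{i,m}$. Let $\theta_\alpha$ be the operator on functions of $v$ that adds $h_\alpha$ to $v_{(l,i,m')}$ for all $m'\ge m$. These shifts commute. Put
\begin{equation}\label{Odef}
\mathcal O_{w,l}(h)=\prod_{\alpha\text{ not repeated}}\theta_\alpha\ \prod_{\alpha\text{ repeated}}\big(G_{\lambda_\alpha}(h_\alpha)\,\theta_\alpha-G(h_\alpha)\big),
\end{equation}
where both products run over the slots of the letter $l$.

\begin{lemma}[Moment formula]\label{lem-formula}
The Laplace transform $\widehat M(\lambda)=\int_{(0,\infty)^p}\e^{-\lambda\cdot b}M(b)\,\d b$ is given by
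$$
\widehat M(\lambda)=\frac{(\prod_in_i!)^k}{\lambda_1\cdots\lambda_p}\sum_w\int\pi(\d h^1)\cdots\pi(\d h^k)\,\Big[\mathcal O_{w,1}(h^1)\cdots\mathcal O_{w,k}(h^k)\,\Gamma_w(g^\lambda;\cdot)\Big](0).
$$
\end{lemma}

\begin{proof}
Both sides are obtained by expanding a product that is linear in each of the $k$ copies of $\pi$. So we may compute with one tuple of mollifiers for each letter. Each term of \eqref{Tdef} is bounded in $L^1\cap L^\infty$ by a deterministic polynomial in $t$, which justifies the use of Fubini's theorem below.

Write the $l$-th factor of the $k$-th power as an integral over $y_l$, and insert \eqref{Tdef}. For each $l$ and $i$ this produces a set $J_{l,i}\subset\{2,\dots,n_i\}$. We call the slots $(l,i,m)$ with $m\in J_{l,i}$ \emph{omitted}. An omitted slot $\alpha$ carries the factor $-G(h^l_\alpha)$. Each of the other slots carries a time variable of the motion $W^{(i)}$.

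Split the time integrals according to the order of the times of each motion. The orders correspond to reduced words $w'$, in which $l$ occurs $n_i-|J_{l,i}|$ times in $w'_i$. For one motion, the Markov property gives
$$
\int_0^\infty\d b\,\e^{-\lambda b}\int_{0<s_1<\dots<s_j<b}\d s\ \P_{z_0}\big(W_{s_1}\in\d z_1,\dots,W_{s_j}\in\d z_j\big)=\frac1\lambda\prod_{m=1}^jG_\lambda(z_m-z_{m-1})\,\d z .
$$
We change variables from the positions $z$ to the arguments $h$ of the mollifiers. The Jacobian is one, and the slot $(l,i,m)$ is located at
\begin{equation}\label{position}
y_l+\sum_{m'\le m,\ m'\notin J_{l,i}}h^l_{i,m'} .
\end{equation}

Now reinsert each omitted slot $(l,i,m)$ directly behind the slot $(l,i,m-1)$. This is a bijection from the pairs $((J_{l,i}),w')$ onto the pairs consisting of a word $w$ and a set of repeated slots of $w$, namely the omitted ones. Formula \eqref{position} assigns to an omitted slot the position of its predecessor. Hence the factors $G_{\lambda_i}$ are of two kinds. There is one factor $G_{\lambda_i}(z_{e^+}-z_{e^-})$ for each edge $e$ of $w_i$, and one factor $G_{\lambda_\alpha}(h^l_\alpha)$ for each repeated slot $\alpha$ that is not omitted. The displacements in \eqref{position} arise from $v=0$ by applying $\theta_\alpha$ for all slots $\alpha$ that are not omitted. Summing over the set of omitted slots produces the operators \eqref{Odef}.
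\end{proof}

\subsection{Estimates for kernels and graphs.}\label{sec-kernels}
Put $Q=2Nr'$ if $d=2$, and $Q=Nr'$ if $d=3$. Then $Q>1$ and $Q(d-2)<d$. We use the norm $\|g\|_*=\|\e^{|\cdot|}g\|_Q$. A translation by $h$ changes it by a factor of at most $\e^{|h|}$. Write $D_hg=g(\cdot+h)-g$.

\begin{lemma}[Kernel estimates]\label{lem-kernel}
There is $\beta\in(0,1)$ such that, for $\operatorname{Re}\lambda=1$ and $0<|h|,|h'|\le1$,
\begin{equation}\label{kernel1}
\|G_\lambda\|_*\le C|\lambda|^{-\beta},\qquad\|D_hG_\lambda\|_*\le C|\lambda|^{-\beta}|h|^\beta,\qquad\|D_hD_{h'}G_\lambda\|_*\le C|\lambda|^{-\beta}|h|^\beta|h'|^\beta .
\end{equation}
If $d=2$, there are numbers $c_\lambda$ such that, for every $\eta\in(0,1]$,
\begin{equation}\label{kernel2}
|c_\lambda|\le C_\eta|\lambda|^\eta,\qquad|G_\lambda(h)-G(h)-c_\lambda|\le C_\eta|\lambda|^\eta|h|^\eta,\qquad|G_\lambda(h)|\le C\big(1+\log\tfrac1{|h|}\big).
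\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa=\frac d2(1-\frac1Q)\in(0,1)$. From $|y|\le\frac{3u}4+\frac{|y|^2}{3u}$ we obtain
$$
\e^{|y|}\big(\hk_u+\sqrt u\,|\nabla\hk_u|+u\,|\partial_u\hk_u|\big)(y)\le C\e^{3u/4}\hk_{4u}(y),
$$
and $\|\hk_{4u}\|_Q=Cu^{-\kappa}$. Split the integral defining $G_\lambda$ at $u=1/|\lambda|$, and integrate by parts in the second piece. This gives
$$
\|G_\lambda\|_*\le C\int_0^{1/|\lambda|}u^{-\kappa}\,\d u+\frac C{|\lambda|}\Big(|\lambda|^\kappa+\int_{1/|\lambda|}^\infty u^{-\kappa-1}\,\d u\Big)\le C|\lambda|^{\kappa-1}.
$$
Furthermore, $\|D_h\hk_u\|_*\le C\e^{3u/4}u^{-\kappa}\min\{1,|h|/\sqrt u\}$. We bound the minimum by $(|h|/\sqrt u)^{1-\kappa}$ and integrate against $\e^{-u}$, which gives $\|D_hG_\lambda\|_*\le C|h|^{1-\kappa}$. Each $D_h$ is bounded for $\|\cdot\|_*$, uniformly in $|h|\le1$. Taking geometric means of these bounds gives \eqref{kernel1} with $\beta=(1-\kappa)/3$.

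For $d=2$, put $c_\lambda=\int_0^\infty(\e^{-\lambda u}-\e^{-u})\hk_u(0)\,\d u$. The first two bounds in \eqref{kernel2} follow from
$$
|\e^{-\lambda u}-\e^{-u}|\le2\e^{-u}(|\lambda|u)^\eta,\qquad|\hk_u(h)-\hk_u(0)|\le u^{-1}(|h|^2/u)^{\eta/2}.
$$
The third follows from $|G_\lambda|\le G$ and the logarithmic singularity of $G$.
\end{proof}

\begin{lemma}[Graph estimate]\label{lem-graph}
For every word $w$ and all kernels $g$,
$$
|\Gamma_w(g;0)|\le C^k\|f\|_{[r]}^k\prod_e\|g_e\|_* .
$$
\end{lemma}

\begin{proof}
Let $d=2$. Relabel the letters in the order of their first occurrence in $w_1$, and give all roots the label $0$. The first slot of $l$ in $w_1$ is the head of an edge whose tail has a label $l^-<l$. With $y_0=x_1$, let
$$
\mu(\d y)=\prod_{l=1}^k\e^{-|y_l-y_{l^-}|}\,\d y,\qquad\widetilde g_e=\e^{|\cdot|}|g_e| .
$$
Then $|\Gamma_w(g;0)|\le\int\prod_l|f(y_l)|\prod_e\widetilde g_e(z_{e^+}-z_{e^-})\,\mu(\d y)$.

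Assign each edge to its end with the larger label. A letter receives at most $2N$ edges. So we can divide the edges into $2N$ classes such that no letter receives two edges of the same class. Apply H\"older's inequality with respect to $\mu$, with the exponent $r$ for $\prod_l|f(y_l)|$ and the exponent $Q=2Nr'$ for each class. In each of the resulting integrals, integrate out $y_k,y_{k-1},\dots,y_1$ in this order. In the integral containing $f$, every step contributes at most $\|f\|_{[r]}^r$. In the integral for a class, the step $y_l$ contributes at most $\|g_e\|_*^Q$ if $l$ has received an edge $e$ of that class, and $\int\e^{-|y|}\,\d y$ otherwise. This proves the bound.

Let $d=3$. Then $p=N$, and each $w_i$ is a permutation of the letters. By H\"older's inequality,
$$
|\Gamma_w(g;0)|\le\prod_{i=1}^N\Big(\int\prod_l|f(y_l)|\prod_{e\text{ in }w_i}|g_e(z_{e^+}-z_{e^-})|^N\,\d y\Big)^{1/N}.
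$$
Integrate out the variables starting from the end of $w_i$. Since $r'/r\le Q$, each step contributes at most
$$
\sup_z\int|f(y)|\,|g_e(y-z)|^N\,\d y\le\|f\|_{[r]}\Big(\int|g_e(y)|^Q\e^{r'|y|/r}\,\d y\Big)^{1/r'}\le\|f\|_{[r]}\|g_e\|_*^N .\qedhere
$$
\end{proof}

\subsection{Estimating the moments.}\label{sec-cancel}

\begin{proof}[Proof of Proposition \ref{prop-mom}]
Put $\eta=\beta/(2N)$ and $\Lambda=\prod_i|\lambda_i|\ge1$. Fix a word $w$. If $d=3$ there are no repeated slots, so \eqref{kernel2} will only be used for $d=2$.

\textbf{Step 1: Expansion at one letter.} Fix a letter $l$ and a vector $h$ with $0<|h_\alpha|\le\eps$ for all $\alpha$. Let $c_{w,l}$ be the product of the numbers $c_{\lambda_\alpha}$ over the repeated slots of $l$. It does not depend on $h$, and $|c_{w,l}|\le C\Lambda^{\beta/2}$. We claim that $\mathcal O_{w,l}(h)-c_{w,l}$ is a sum of at most $C$ operators, each of one of the forms
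\begin{equation}\label{types}
\xi\quad\mbox{with }|\xi|\le C\Lambda^{\beta/2}\eps^\eta,\qquad\mbox{or}\qquad\xi\,\theta\,(\theta_\alpha-1)\quad\mbox{with }|\xi|\,|h_\alpha|^\beta\le C\Lambda^{\beta/2}\eps^\eta .
\end{equation}
Here $\xi\in\mathbb C$, $\alpha$ is a slot of $l$, and $\theta$ is a product of shifts belonging to distinct other slots of $l$.

To prove this, write the factors in \eqref{Odef} as $1+(\theta_\alpha-1)$ and as
$$
c_{\lambda_\alpha}+\big(G_{\lambda_\alpha}(h_\alpha)-G(h_\alpha)-c_{\lambda_\alpha}\big)+G_{\lambda_\alpha}(h_\alpha)(\theta_\alpha-1),
$$
respectively, and multiply out. Choosing the first summand in every factor gives $c_{w,l}$. Any other term without a difference $\theta_\alpha-1$ is of the first form, by \eqref{kernel2} and because $N\eta=\beta/2$.

Now consider a term containing the differences $\theta_\alpha-1$ for $\alpha$ in a non-empty set $U$. Keep the difference for which $|h_\alpha|$ is smallest, and multiply out the others. Logarithmic factors come only from slots in $U$. So, by \eqref{kernel2}, the coefficients satisfy $|\xi|\le C\Lambda^{\beta/2}(1+\log\frac1{|h_\alpha|})^N$. Since $(1+\log\frac1{|h_\alpha|})^N|h_\alpha|^\beta\le C\eps^{\beta/2}\le C\eps^\eta$, these terms are of the second form.

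\textbf{Step 2: Moving the differences to the edges.} We prove \eqref{mom2} first. In this case $\pi$ has total mass zero. So, in Lemma~\ref{lem-formula}, we may replace each $\mathcal O_{w,l}(h^l)$ by $\mathcal O_{w,l}(h^l)-c_{w,l}$. By Step 1, the product over $l$ becomes a sum of at most $C^k$ products of operators of the forms \eqref{types}.

Let $\alpha$ be a slot of $l$. The shift $\theta_\alpha$ acts on $\Gamma_w(g;\cdot)$ by translating, by $\pm h^l_\alpha$, some of the at most $2N$ kernels whose edges meet $l$. As $\Gamma_w$ is multilinear in the kernels, $\theta_\alpha-1$ is a telescoping sum of at most $2N$ operations. Each of them applies $D_{\pm h^l_\alpha}$ to one of these kernels and translates some of the others.

We do this for every letter that carries an operator of the second form. The result is a sum of at most $C^k$ integrals $\Gamma_w(g;0)$, with coefficients $\prod_l\xi_l$. An edge meets at most two letters. Hence each $g_e$ is obtained from $g_e^\lambda$ by at most two differences and a translation of length at most $2N$.

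Apply Lemma~\ref{lem-graph} and \eqref{kernel1}. Each letter of the second form gains the factor $|h^l_\alpha|^\beta$ that appears in \eqref{types}. Each edge of $w_i$ gives a factor $|\lambda_i|^{-\beta}\le1$, and $w_i$ has at least $k$ edges. Therefore each term is bounded by
$$
\big(C\Lambda^{\beta/2}\eps^\eta\|f\|_{[r]}\big)^k\Lambda^{-\beta k}.
$$
The measure $\pi$ has total variation at most $2$, and there are at most $\prod_i(kn_i)!\le(Nk)^{Nk}$ words. We conclude that
\begin{equation}\label{Mhat}
|\widehat M(\lambda)|\le\Lambda^{-1-\beta/2}\big(Ck^N\eps^\eta\|f\|_{[r]}\big)^k .
\end{equation}
In the case of \eqref{mom1}, we keep $c_{w,l}$ as an additional scalar term and bound $\eps$ by $1$. This gives \eqref{Mhat} without the factor $\eps^\eta$.

\textbf{Step 3: Inversion.} The function $M$ is continuous, grows polynomially, and vanishes when some $b_i$ is zero. So $\e^{-(b_1+\dots+b_p)}M(b)$, extended by zero, is continuous and integrable on $\R^p$. Its Fourier transform is $\widehat M$, viewed as a function of $\operatorname{Im}\lambda$, and this is integrable by \eqref{Mhat}. Fourier inversion gives \eqref{mom1} and \eqref{mom2}.
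\end{proof}

\subsection{From moments to norms.}\label{sec-norms}
We use the wavelet characterisation of Besov spaces \cite{Me92,Tr06}, with compactly supported wavelets that are sufficiently smooth for the given $s$. For $j\ge0$, let $\Wcal_j$ be the family of functions $2^{jd}g(2^j\cdot-z')$, where $z'\in\Z^d$ and $g$ runs through the $2^d-1$ mother wavelets and, if $j=0$, the scaling function. Then, for $u\in C_c^\infty(\R^d)$,
\begin{equation}\label{wavelet}
\|u\|_{s,q}\le C\sum_{j\ge0}2^{-js}\omega_{j,q}(u),\qquad\omega_{j,q}(u)=\Big(2^{-jd}\sum_{g\in\Wcal_j}|\langle u,g\rangle|^q\Big)^{1/q},
\end{equation}
with a supremum if $q=\infty$. For $z\in\Z^d$, let $\Wcal_{j,z}$ be the subfamily with $2^{-j}z'\in z+[0,1)^d$. It has at most $2^{(j+1)d}$ members, all supported within a fixed distance $R$ of $z$. Put
$$
\Omega_j(u)=\sum_{z\in\Z^d}\max_{g\in\Wcal_{j,z}}|\langle u,g\rangle| .
$$
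Directly from the definitions,
\begin{equation}\label{omega}
\omega_{j,\infty}\le\Omega_j,\qquad\omega_{j,1}(u)\le C\min\{\Omega_j(u),\|u\|_1\},\qquad\omega_{j,q}\le\omega_{j,1}^{1/q}\,\omega_{j,\infty}^{1-1/q}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-approx}]
Put $u=\ell^{n,\rho}_b-\ell^{n,\rho'}_b$, where the mollifiers have range $\eps\le1$.

\textbf{Step 1: A bound for $\Omega_j$.} Let $\sigma>N(d-2)$ and $\delta,L>0$. We show that, for small $\eps$, uniformly in $T$, $b$, $x$, $\rho$ and $\rho'$,
\begin{equation}\label{Omegabound}
\P_x\Big(\sup_{j\ge0}2^{-j\sigma}\Omega_j(u)>\delta T^N\Big)\le\e^{-LT}.
\end{equation}
Choose $r$ such that $N(d-2)<d/r'<\sigma$, and put $\sigma'=\sigma-d/r'$.

Let $Z$ be the set of $z\in\Z^d$ whose distance from $W^{(1)}_{[0,T]}$ in the maximum norm is at most $R+2$. Only the points of $Z$ contribute to $\Omega_j(u)$. The set $Z$ is connected in the nearest-neighbour graph and contains $\lfloor x_1\rfloor$. Let $\nu$ be the number of successive displacements of length one that $W^{(1)}$ completes by time $T$. Then $\#Z\le C(1+\nu)$, and $\P_x(\nu\ge m)\le\e^T(\E\e^{-\tau})^m$, where $\tau$ is the exit time from the unit ball for a motion started at its centre. So there is $K_1=K_1(L)$ with
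$$
\P_x(\#Z>K_1T)\le\tfrac12\e^{-LT}\qquad\mbox{for all }T\ge1 .
$$

There are at most $C^{K_1T}$ connected subsets of $\Z^d$ that contain $\lfloor x_1\rfloor$ and have at most $K_1T$ points. On $\{\#Z\le K_1T\}$ we have
$$
\Omega_j(u)=\langle u,f\rangle\qquad\mbox{for some }f=\sum_{z\in Z}\pm g_z\mbox{ with }g_z\in\Wcal_{j,z}.
$$
This $f$ belongs to a deterministic family of at most $(C2^{jd})^{K_1T}$ functions. The supports of the $g_z$ have bounded overlap, and $\|g_z\|_r\le C2^{jd/r'}$. Hence every member of the family satisfies $\|f\|_{[r]}\le C2^{jd/r'}$.

Choose $K_2\ge2$ with $\sigma'K_2\ge dK_1+1$, and an even $k$ with $K_2T\le k\le2K_2T$. Take $\eps$ so small that $\zeta:=C(2K_2)^N\eps^\eta/\delta<1$. By \eqref{mom2} and Markov's inequality, each $f$ in the family satisfies
$$
\P_x\big(|\langle u,f\rangle|>\delta2^{j\sigma}T^N\big)\le\e^{pT}\big(\zeta2^{-j\sigma'}\big)^{K_2T}.
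$$
The sum of these bounds over $f$ and $j$ is at most $\e^{pT}C^{K_1T}\zeta^{K_2T}\sum_j2^{-jT}$. For small $\eps$ this is at most $\frac12\e^{-LT}$ for all $T\ge1$. This proves \eqref{Omegabound}.

\textbf{Step 2: Conclusion.} If $d=2$, choose $\sigma\in(0,s)$. By \eqref{wavelet} and \eqref{omega}, $\|u\|_{s,q}\le C\sup_j2^{-j\sigma}\Omega_j(u)$, and the proposition follows from \eqref{Omegabound}.

If $d=3$, then $s>N(1-\frac1q)$. So we can choose $\vartheta\in(0,1]$ and $\sigma>N$ with $\vartheta\ge1-\frac1q$ and $\vartheta\sigma<s$. By \eqref{omega}, $\omega_{j,q}(u)\le C\|u\|_1^{1-\vartheta}\Omega_j(u)^\vartheta$, and hence
$$
\|u\|_{s,q}\le C\|u\|_1^{1-\vartheta}\Big(\sup_j2^{-j\sigma}\Omega_j(u)\Big)^\vartheta .
$$
There are no counterterms, so $\|u\|_1\le\langle\ell^{n,\rho}_b,1\rangle+\langle\ell^{n,\rho'}_b,1\rangle$. Apply \eqref{mom1} with $f=1$ and an even $k\in[T,T+2]$. This gives a constant $K_3$, independent of $\eps$ and $T$, with $\P_x(\|u\|_1>K_3T^N)\le\e^{-(L+1)T}$. We combine this with \eqref{Omegabound}, used with $L+1$ in place of $L$ and with a sufficiently small value in place of $\delta$. Since $2\e^{-(L+1)T}\le\e^{-LT}$, the proof is complete.
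\end{proof}

\section{From large time to large mass: Proof of Theorem \ref{thm-tail}}\label{sec-tail}

Let $d=2$, $p=1$, $b=1$ and $B=\R^2$. Put $\Theta=\frac12\kappa_m^{-2m/(m-1)}$. The dilations $\psi\mapsto c\,\psi(c\,\cdot)$ preserve $S$, so the definition of $\kappa_m$ gives
\begin{equation}\label{GN}
\inf\Big\{\tfrac12\|\nabla\psi\|_2^2\colon\psi\in S,\ \int\psi^{2m}=c\Big\}=\Theta\,c^{1/(m-1)},\qquad c>0 .
\end{equation}

\textbf{Step 1: Scaling.} Let $\gamma$ be the variable $\gamma_m(1)$ for the Brownian motion $(t^{-1/2}W_{tu})_{u\in[0,1]}$. The $l$-th integral in \eqref{gammadef} for this motion, with parameter $\eps/\sqrt t$, equals $1/t$ times the $l$-th integral for $W$ on $[0,t]$, with parameter $\eps$. Since $G(y)=\frac1\pi\log\frac1{|y|}+\mathrm{const}+o(1)$ as $y\to0$, we have $u_{\eps/\sqrt t}-u_\eps\to\frac1{2\pi}\log t$. The binomial theorem therefore gives
$$
\gamma=\frac1t\sum_{l=1}^m\binom{m-1}{l-1}\Big(-\frac{\log t}{2\pi}\Big)^{m-l}\gamma_l(t).
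$$
Take $t=(m!\,a)^{1/(m-1)}$. Then
\begin{equation}\label{scaling}
\frac\gamma a=t^{-m}\langle\ell^m_t,1\rangle+R_t,\qquad|R_t|\le C\,\frac{(\log t)^m}{t}\sum_{l<m}t^{-l}|\langle\ell^l_t,1\rangle|
\end{equation}
for large $t$. By \eqref{mom1} and Fatou's lemma, $\E[\langle\ell^l_t,1\rangle^k]\le\e^t(Ck^l)^k$ for even $k$. Markov's inequality with $k\in[t,t+2]$ shows that
\begin{equation}\label{Rt}
\lim_{t\to\infty}\frac1t\log\P(|R_t|>\delta)=-\infty\qquad\mbox{for every }\delta>0 .
\end{equation}

\textbf{Step 2: The tails.} Apply Theorem~\ref{thm-main}(i) with $\mathcal T=\{(m,1,1),(1,s,q)\}$, where $s>0$ and $q>1$. By (B2), the total mass of the first entry is a Lipschitz function on $X$. Together with \eqref{GN}, this gives, for every $c>0$,
$$
\lim_{t\to\infty}\frac1t\log\P\big(\langle\ell^m_t,1\rangle>c\,t^m\big)=-\Theta\,c^{1/(m-1)},\qquad\lim_{t\to\infty}\frac1t\log\P\big(\langle\ell^m_t,1\rangle<-c\,t^m\big)=-\infty .
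$$
By \eqref{scaling} and \eqref{Rt}, we obtain $\frac1t\log\P(\gamma>a)\to-\Theta$ and $\frac1t\log\P(\gamma<-a)\to-\infty$. Since $\gamma$ has the law of $\gamma_m(1)$, these are the two tail statements.

\textbf{Step 3: The conditional shape.} Under the scaling of Step 1, the measure $\mu_a$ becomes $\frac1t\ell^{(1)}_t$, which is the second entry of $Y_t$. Fix $\delta>0$. By \eqref{upper}, the probability that $Y_t$ has distance more than $\delta$ from $\{I\le\Theta+\delta\}$ is at most $\e^{-t(\Theta+\delta-o(1))}$. This is negligible compared with $\P(\gamma>a)$, and so is $\P(|R_t|>\delta)$. Hence, given $\gamma>a$, with probability tending to one there is a non-negative $\psi\in S$ such that
\begin{equation}\label{almostopt}
\|Y_t-F(\psi)\|\le2\delta,\qquad\tfrac12\|\nabla\psi\|_2^2\le\Theta+2\delta,\qquad\int\psi^{2m}\ge1-C\delta .
\end{equation}

It remains to show that such functions are close to translates of $\psi_*$. This is the usual concentration-compactness argument \cite{Li84}. Let $\psi_k\in S$ be non-negative and satisfy the last two conditions in \eqref{almostopt} with $\delta=\delta_k\to0$. By \eqref{GN}, $\frac12\|\nabla\psi_k\|_2^2\to\Theta$ and $\int\psi_k^{2m}\to1$. As $\psi_k$ is bounded in $H^1$ and does not tend to zero in $L^{2m}$, Lions' lemma shows that a subsequence of suitable translates converges weakly and almost everywhere to some $\psi\ne0$.

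Put $\mathfrak m=\|\psi\|_2^2\in(0,1]$ and $\vartheta=\|\nabla\psi\|_2^2/(2\Theta)\in(0,1]$. We split $\int\psi_k^{2m}$ by the Brezis--Lieb lemma \cite[Theorem~1.9]{LL01}, and apply the Gagliardo--Nirenberg inequality to $\psi$ and to $\psi_k-\psi$. This yields
$$
1\le\vartheta^{m-1}\mathfrak m+(1-\vartheta)^{m-1}(1-\mathfrak m),
$$
which forces $\vartheta=\mathfrak m=1$. So the convergence is strong in $H^1$, and $\psi$ is an optimiser with $\|\psi\|_2=\|\psi\|_{2m}=1$. It is therefore a translate of $\psi_*$.

By Lemma~\ref{lem-cont}(b), it follows that $\inf_z\|\psi^2-\psi_*^2(\cdot-z)\|_{s,q}\to0$ as $\delta\downarrow0$, uniformly over the functions $\psi$ in \eqref{almostopt}. Together with the first condition in \eqref{almostopt}, this completes the proof of Theorem~\ref{thm-tail}.\qed

\end{document}
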